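\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\jt}{\langle\tau\rangle}

\begin{document}

\title{Local uniqueness for the Helmholtz equation\\ from boundary sets of positive capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which compact subsets $E$ of the boundary of a ball in $\R^n$, $n\geq3$, suffice to identify the coefficient in the Helmholtz equation $(\Delta+k^2q)u=0$ at one frequency. The Neumann-to-Dirichlet operator on $E$ determines every bounded coefficient $q$, together with a bounded Robin coefficient, if and only if $E$ has positive Newtonian capacity. No definiteness condition and no knowledge of $q$ near $E$ are needed, and $E$ may be a Cantor set of area zero. The same characterization holds for $C^{1,1}$ conductivities in a half-space. Both results follow from a theorem on point electrodes. It shows in particular that three convergent sequences of electrodes determine $q$, if each approaches its limit from enough directions.
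\end{abstract}

\section{Introduction}

Let $\Omega$ be the unit ball in $\R^n$, $n\geq 3$, with outer normal $\nu$, and fix $k>0$. We consider the problem
\begin{equation}\label{eq:helmholtz}
(\Delta+k^2q)u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\eta u=g\ \text{ on }\partial\Omega.
\end{equation}
A pair of complex-valued functions $(q,\eta)\in L^\infty(\Omega)\times L^\infty(\partial\Omega)$ is called a \emph{medium} if $k$ is not a resonance for it, that is, if $g=0$ implies $u=0$. The Neumann problem is the case $\eta=0$. For a compact set $E\subseteq\partial\Omega$, let $H_E^{-1/2}$ consist of all $g\in H^{-1/2}(\partial\Omega)$ supported in $E$. The measurements on $E$ are given by the local Neumann-to-Dirichlet operator
\[
\Lambda_E(q,\eta):\ H_E^{-1/2}\to (H_E^{-1/2})',\qquad \langle g',\Lambda_E(q,\eta)g\rangle=\langle g',u|_{\partial\Omega}\rangle .
\]
Our main result says that the inverse problem has a unique solution as soon as a single nontrivial measurement can be made on $E$.

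\begin{theorem}\label{thm:capacity}
For a compact set $E\subseteq\partial\Omega$ the following are equivalent:
\begin{enumerate}[(i)]
\item $E$ has positive Newtonian capacity.
\item $H_E^{-1/2}\neq\{0\}$.
\item For any two media, $\Lambda_E(q_1,\eta_1)=\Lambda_E(q_2,\eta_2)$ implies $q_1=q_2$ and $\eta_1=\eta_2$.
\end{enumerate}
\end{theorem}

In particular, every compact set of Hausdorff dimension larger than $n-2$ suffices.

We deduce theorem \ref{thm:capacity} from a result on point electrodes. Let $N_j(x,y)$ be the Neumann function of the medium $(q_j,\eta_j)$, the field at $x$ of a unit source at $y$. A \emph{limit direction} of a set $A\subseteq\partial\Omega$ at $p\in\partial\Omega$ is a limit of vectors $(x_i-p)/|x_i-p|$ with $x_i\in A\setminus\{p\}$ and $x_i\to p$. We call $A$ \emph{thick at $p$} if no nonzero homogeneous polynomial on the tangent space $T_p\partial\Omega$ vanishes at all limit directions. For $n=3$ this just means that there are infinitely many limit directions. A thick set can be a sequence that converges to $p$ arbitrarily fast.

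\begin{theorem}\label{thm:points}
Let $E_1,\dots,E_M\subseteq\partial\Omega$ be disjoint sets that are thick at distinct points $p_1,\dots,p_M$, respectively. Let two media satisfy
\[
N_1=N_2\quad\text{ on } E_i\times E_j\ \text{ for all } i\neq j.
\]
Then the media are equal in each of the following cases:
\begin{enumerate}[(a)]
\item $M=3$ and $\eta_1=\eta_2$.
\item $M=n+1$ and the points $p_i$ do not lie in a hyperplane.
\end{enumerate}
\end{theorem}

The number three in (a) cannot be lowered, see subsection \ref{subsec:remarks}. Since the ball is conformally equivalent to a half-space, we also obtain a result on Calder\'on's problem in the geometry of electrical prospecting. Let $\sigma\in C^{1,1}(\overline{\R^n_+})$ be positive and equal to one outside a bounded set. For compact $E\subset\partial\R^n_+$, define $\Lambda_E(\sigma)$ as above, using the finite energy solution of $\nabla\cdot(\sigma\nabla u)=0$, $\sigma\partial_\nu u=g$, that vanishes at infinity.

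\begin{corollary}\label{cor:conductivity}
The map $\sigma\mapsto\Lambda_E(\sigma)$ is injective on this class of conductivities if and only if $E$ has positive Newtonian capacity.
\end{corollary}

We now describe the background of these results. Uniqueness from data on the whole boundary is due to Sylvester and Uhlmann \cite{SU}. Partial data results under geometric conditions were obtained by Kenig, Sj\"ostrand and Uhlmann \cite{KSU} and by Isakov \cite{Isa}, whose reflection argument covers Dirichlet-to-Neumann data on an open part of a sphere. See \cite{KS} for a survey. Our starting point is the work of Harrach, Pohjola and Salo \cite{HPS}, which extends \cite{HU}. They showed that Neumann-to-Dirichlet data on any open part of a Lipschitz boundary distinguish two coefficients whose difference is nontrivial and of one sign in a neighborhood of that part. In 2026, OpenAI \cite{OAI} proved uniqueness for smooth metrics and conductivities from an arbitrary open boundary part. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} treated bounded potentials, and Feizmohammadi and Krupchyk \cite{FK} gave an independent proof for smooth isotropic coefficients. Harrach \cite{Har} treated bounded planar conductivities.

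All of these results start from a relatively open part of the boundary. Point measurements in the plane were studied by Hyv\"onen, Piiroinen and Seiskari \cite{HyPS} for conductivities that are constant near the boundary, so that the data can be continued analytically. In our setting the coefficients are rough and unknown near the electrodes, and $N_1-N_2$ need not be analytic. We thus go beyond the above works with respect to the measurement set, for which theorem \ref{thm:capacity} is optimal. Our geometry is more special than that of \cite{HPS,OAI,CFKU,FK}: we do not prove theorem \ref{thm:capacity} for general domains.

The proof uses vanishing orders where \cite{HPS} uses signs. The order and the leading term of a solution at $p$ can be read off on any set that is thick at $p$, whatever the medium is. As a consequence, a solution with a pole of order $m$ at one point and a zero of order $m$ at another has a counterpart in the second medium with the same orders and the same values on the electrodes. An estimate with a logarithmic Carleman weight controls the difference of the two. Summing over $m$ gives a kernel that solves the first equation in $x$ and the second in $y$. The kernels for different pairs of points fit together, and the remaining singular set is so small that the media must agree.

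Several ingredients come from earlier work. Kernels that solve two different equations in their two variables are the central object of \cite{OAI,CFKU}, where they are continued from an open set by other means. Logarithmic weights are used as in \cite{JK,KSU}, and the Kelvin transform as in \cite{Isa}. Our function spaces are modeled on those of Haberman and Tataru \cite{HT}. The link to capacity is the classical theorem on contingents \cite[Ch.~IX]{Saks}.

Section \ref{sec:helmholtz} contains the weighted estimates. Section \ref{sec:orders} treats vanishing orders and poles, and section \ref{sec:mixed} constructs the mixed kernel. Theorem \ref{thm:points} is proven in section \ref{sec:points}, and theorem \ref{thm:capacity} and corollary \ref{cor:conductivity} in section \ref{sec:capacity}.

\section{The Helmholtz equation in a ball}\label{sec:helmholtz}

\subsection{Solutions and the Neumann function}\label{subsec:facts}

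All pairings are bilinear. For a medium $(q,\eta)$ put
\[
\mathcal B(u,v)=\int_\Omega(\nabla u\cdot\nabla v-k^2quv)\,dx+\int_{\partial\Omega}\eta uv\,ds .
\]
A \emph{solution} in a relatively open set $O\subseteq\overline\Omega$ is a function $u\in H^1_{\rm loc}(O)$ with $\mathcal B(u,v)=0$ for all $v\in H^1(\Omega)$ compactly supported in $O$. The homogeneous boundary condition on $O\cap\partial\Omega$ is thus part of the definition. We use the following standard facts.

\emph{Local estimates.} Solutions are continuous up to the boundary. On compact subsets of $O$, their supremum and $H^1$ norms are bounded by their $L^2(O)$ norm. If bounded interior or boundary sources are present, their supremum norms are added to this bound. The value of a solution at the center of an interior ball $B$ of radius $r$ is at most $Cr^{-n/2}\|u\|_{L^2(B)}$. In the interior, locally integrable distributional solutions lie in $W^{2,s}_{\rm loc}$ for all $s<\infty$.

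\emph{Unique continuation.} A solution in a connected open subset of $\Omega$ that vanishes on a nonempty open set is zero \cite[Thm.~17.2.6]{Hor}.

\emph{The Neumann function.} For $h\in H^1(\Omega)'$ let $Nh$ solve $\mathcal B(Nh,\cdot)=h$. The kernel $N(x,y)$ of this operator is symmetric and continuous for $x\neq y$ in $\overline\Omega$. The function $N(\cdot,y)$ is a solution in $\overline\Omega\setminus\{y\}$, and $-(\Delta+k^2q)N(\cdot,y)=\delta_y$ if $y\in\Omega$. Since $q$ and $\eta$ are lower order terms, $|x-y|^{n-2}N(x,y)$ has a positive limit as $x\to y$ that does not depend on the medium.

\subsection{Cylindrical coordinates}

Fix two distinct points $p,p'\in\partial\Omega$ and put
\[
\Psi(x)=\frac{x-p'}{|x-p'|^2}-\frac{p-p'}{|p-p'|^2},\qquad \omega=\frac{\Psi}{|\Psi|},
\]
\[
t=\log\frac{|x-p|}{|x-p'|},\qquad \varrho=\frac{|x-p||x-p'|}{|p-p'|}.
\]
The M\"obius map $\Psi$ takes $\Omega$ to a half-space, $p$ to $0$ and $p'$ to $\infty$, and $t-\log|\Psi|$ is constant. Hence $(t,\omega)$ identifies $\overline\Omega\setminus\{p,p'\}$ with $\cC=\R\times S_+$, where $S_+$ is a closed hemisphere of $S^{n-1}$. The Euclidean metric becomes $\varrho^2(dt^2+d\omega^2)$, and $\varrho$ is comparable to $e^{-|t|}$. We set $t(p)=-\infty$ and $t(p')=\infty$.

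Let $\lambda_l=l+\frac{n-2}2$. For a function $u$ on the ball, the corresponding capital letter always denotes the function $U=\varrho^{\lambda_0}u$ on $\cC$. The conformal invariance of the Laplacian gives
\[
\int_\Omega\nabla u\cdot\nabla v+\lambda_0\int_{\partial\Omega}uv=\int_\cC(\nabla U\cdot\nabla V+\lambda_0^2UV)=:\langle P_0U,V\rangle .
\]
As points have capacity zero, $u\mapsto U$ is an isomorphism from $H^1(\Omega)$ onto $H^1(\cC)$. We have $\mathcal B(u,v)=\langle PU,V\rangle$ with $P=P_0+W$ and
\[
\langle WU,V\rangle=-\int_\cC k^2q\varrho^2UV+\int_{\partial\cC}(\eta-\lambda_0)\varrho\, UV .
\]
Sources are regarded as functionals and keep their name in both pictures. The local estimates hold uniformly on all pieces of $\cC$ of a fixed length.

Let $\cY_l\subset L^2(S_+)$ be the space of spherical harmonics of degree $l$ that are even across $\partial S_+$. On $\cY_l$-valued functions, $P_0$ acts as $-\partial_t^2+\lambda_l^2$. A \emph{ring at height $t$} is a set
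\[
Z=\{t\}\times\{\omega\in S_+:\ \omega\cdot e=\kappa\},\qquad |e|=1,\quad |\kappa|<1 .
\]
Constants in estimates on rings will be uniform as long as $|t|$ is bounded and $|\kappa|$ stays away from $1$.

The next lemma is a weak form of a restriction estimate from \cite{BGT}. We include a proof because we need uniformity in $\kappa$.

\begin{lemma}\label{lem:restriction}
Let $\Gamma=\{\omega\in S^{n-1}:\ \omega\cdot e=\kappa\}$ with $|\kappa|\leq\kappa_0<1$. Every spherical harmonic $Y$ of degree $l$ satisfies
$\|Y\|_{L^2(\Gamma)}\leq C(1+l)^{1/3}\|Y\|_{L^2(S^{n-1})}$, where $C=C(n,\kappa_0)$.
\end{lemma}

\begin{proof}
We may assume that $l$ is large. Write $\omega\cdot e=\cos\theta$ and $\kappa=\cos\theta_0$, and expand $(\sin\theta)^{\lambda_0}Y$ in orthonormal harmonics on $S^{n-2}$. Each coefficient $f(\theta)$ solves $f''+Qf=0$, where $Q=\lambda_l^2-\gamma/\sin^2\theta$ and $|\gamma|\leq Cl^2$. It suffices to show that $|f(\theta_0)|^2\leq C\delta^{-1}\|f\|^2_{L^2(0,\pi)}$ with $\delta=l^{-2/3}$.

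Let $Q_0=Q(\theta_0)$. For $|\theta-\theta_0|\leq\delta$ we have $|Q-Q_0|\leq Cl^2\delta=C\delta^{-2}$. So $z(r)=f(\theta_0+r)+f(\theta_0-r)$ satisfies $z'(0)=0$ and $\|z''+Q_0z\|_{L^1(0,\delta)}\leq C\delta^{-3/2}\|f\|$. Put $c(r)=\cos(r\sqrt{Q_0})$. For either sign of $Q_0$, variation of constants gives
\[
|z(r)-z(0)c(r)|\leq C\max(1,|c(r)|)\,\delta^{-1/2}\|f\|,\qquad 0\leq r\leq\delta .
\]
Divide by $\max(1,|c|)$ and take $L^2(0,\delta)$ norms. Since $\int_0^\delta\min(1,c^2)\,dr\geq\delta/4$, this yields $\delta|z(0)|^2\leq C\|f\|^2$.
\end{proof}

\subsection{Weighted estimates}

Let $H_\tau=e^{\tau t}H^1(\cC)$. Apart from the unweighted space $H_0$, we only use weights $\tau\in\lambda_0+\frac12+\mathbb Z$. This set is symmetric about zero and has distance $\frac12$ from all $\pm\lambda_l$. Put $\jt=1+|\tau|$ and $\mu_l(\xi)=\lambda_l^2-(\tau+i\xi)^2$. Then
\begin{equation}\label{eq:symbol}
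|\mu_l(\xi)|\geq(\lambda_l+|\tau|)\left((\lambda_l-|\tau|)^2+\xi^2\right)^{1/2}\geq\jt/4 .
\end{equation}
Let $\hat U_l(\xi)$ be the $\cY_l$-component of the Fourier transform in $t$ of $e^{-\tau t}U$. Define $X^s_\tau$ by the norm
\[
\|U\|_{X^s_\tau}^2=\sum_l\int_\R|\mu_l(\xi)|^{2s}\|\hat U_l(\xi)\|^2\,d\xi .
\]
Then $X^0_\tau=e^{\tau t}L^2(\cC)$, $X^{1/2}_\tau=H_\tau$, and the dual of $X^s_\tau$ is $X^{-s}_{-\tau}$. The operator $P_0$ maps $X^s_\tau$ isometrically onto $X^{s-1}_\tau$, and we write $G_0^\tau$ for its inverse. We will work with the pair
\[
\cX_\tau=X_\tau^{13/24},\qquad \cF_\tau=X_\tau^{-11/24}.
\]

\begin{lemma}\label{lem:embedding}
With constants independent of $\tau$,
\begin{enumerate}[(a)]
\item $\|e^{-\tau t}U\|_{L^2(\cC)}\leq C\jt^{-s}\|U\|_{X^s_\tau}$ for $0\leq s\leq1$,
\item $\|e^{-\tau t}U\|_{L^2(\partial\cC)}\leq C\jt^{-1/12}\|U\|_{X^{11/24}_\tau}$,
\item $\|U\|_{L^2(Z)}\leq Ce^{\tau t}\|U\|_{\cX_\tau}$ for rings $Z$ at height $t$.
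\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from \eqref{eq:symbol}. For (b), apply lemma \ref{lem:restriction} with $\Gamma=\partial S_+$ to each $\hat U_l(\xi)$. Then use the Cauchy--Schwarz inequality in $l$ and the bound
\[
\sum_l\frac{(1+l)^{2/3}}{|\mu_l(\xi)|^{11/12}}\leq\sum_l\frac{(1+l)^{2/3}}{(\lambda_l+|\tau|)^{11/12}\,|\lambda_l-|\tau||^{11/12}}\leq C\jt^{-1/6},
\]
which is obtained by splitting the sum at $l=2\jt$.

For (c), \eqref{eq:symbol} gives $\int|\mu_l|^{-13/12}d\xi\leq C\lambda_l^{-13/12}$. By Fourier inversion and the Cauchy--Schwarz inequality in $\xi$, the even extension of $e^{-\tau t}U(t,\cdot)$ has $H^{13/24}(S^{n-1})$ norm at most $C\|U\|_{\cX_\tau}$. Since $\frac{13}{24}>\frac12$, the trace theorem applies.
\end{proof}

The duals of (a) and (b), together with $\varrho\leq Ce^{-|t|}$, show that
\begin{equation}\label{eq:W}
\|WU\|_{\cF_\tau}\leq C\jt^{-11/24}\|e^{-\tau t-|t|}U\|_{L^2(\cC)}+C\jt^{-1/12}\|e^{-\tau t-|t|}U\|_{L^2(\partial\cC)} .
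\end{equation}
In particular, $W$ maps $H_\tau$ into $\cF_{\tau-1}\cap\cF_\tau\cap\cF_{\tau+1}$.

\begin{lemma}\label{lem:resolvent}
\begin{enumerate}[(a)]
\item For large $|\tau|$, the operator $P:\cX_\tau\to\cF_\tau$ has an inverse $G^\tau$ of norm at most $2$, and $\langle G^\tau h,h'\rangle=\langle h,G^{-\tau}h'\rangle$. If $U\in H_\tau$ and $PU=h\in\cF_\tau$, then $U=G^\tau h$.
\item Let $\lambda=\lambda_m$, $m\geq0$, and $h\in\cF_{\lambda-1/2}\cap\cF_{\lambda+1/2}$. Then
\[
G_0^{\lambda-1/2}h-G_0^{\lambda+1/2}h=\frac1{2\lambda}\sum_Y\langle h,e^{-\lambda t}Y\rangle\, e^{\lambda t}Y .
\]
Here and below, $\sum_Y$ runs over a real orthonormal basis of $\cY_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:W} and lemma \ref{lem:embedding}, $W:\cX_\tau\to\cF_\tau$ has norm at most $C\jt^{-1/6}$. So $G^\tau$ is given by a Neumann series. The transposition formula follows from the symmetry of $P$. If $U\in H_\tau$ and $PU=h$, then $P_0U=h-WU\in\cF_\tau$, and hence $U\in\cX_\tau$.

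(b) Let $\tau\geq0$. On $\cY_l$-valued functions, $G_0^\tau$ is convolution with $e^{-\lambda_l|t|}/(2\lambda_l)$ if $\tau<\lambda_l$, and with $(e^{-\lambda_l|t|}-e^{\lambda_lt})/(2\lambda_l)$ if $\tau>\lambda_l$. Only the term $l=m$ changes between the two weights.
\end{proof}

\section{Vanishing orders and multipoles}\label{sec:orders}

We say that $U\in H_\tau$ \emph{at $p$} if $e^{-\tau t}U\in H^1(\{t<t_0\})$ for some $t_0$, and likewise at $p'$. A solution in a punctured neighborhood of $p$ with $U\in H_0$ at $p$ is also a solution across $p$. In this section, a \emph{cutoff} is a smooth function $\chi(t)$ that equals $1$ near $-\infty$ and $0$ near $\infty$. If $PU=0$ near the support of $\chi$, then $P(\chi U)=-2\chi'\partial_tU-\chi''U$ is an $L^2$ function with compact support in $\cC$. All results below hold equally at $p'$, with $t$ replaced by $-t$.

\subsection{Unique continuation from thick sets}

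\begin{lemma}\label{lem:order}
Let $u\not\equiv0$ be a solution in the neighborhood $\{t<t_0\}$ of $p$. Then there are $m\geq0$ and $0\neq Y\in\cY_m$ such that
\[
U=e^{\lambda_mt}Y+U',\qquad U'\in H_{\lambda_m+1/2}\text{ at }p,\qquad U'=O(e^{(\lambda_m+1/2)t})\text{ as }t\to-\infty .
\]
\end{lemma}

We call $m$ the \emph{order} and $Y$ the \emph{leading harmonic} of $u$ at $p$. The zero solution has order $\infty$. Thus $u$ has order larger than $m$ if and only if $U\in H_{\lambda_m+1/2}$ at $p$.

\begin{proof}
Let $t_1<t_0$, let $\chi$ be a cutoff supported in $\{t<t_0\}$ with $\chi=1$ for $t\leq t_1$, and put $h=P(\chi U)$. Since $u$ is bounded near $p$, the local estimates give $\chi U\in H_{\lambda_0-1/2}$.

Suppose that $\chi U\in H_{\lambda_m-1/2}$ for some $m\geq0$. Lemma \ref{lem:resolvent}(b), applied to $P_0(\chi U)=h-W(\chi U)$, gives $\chi U=e^{\lambda_mt}Y+U'$ with $Y\in\cY_m$ and $U'\in H_{\lambda_m+1/2}$. The local estimates show first that $U=O(e^{(\lambda_m-1/2)t})$. Applied to $P_0U'=-WU$ in $\{t<t_1\}$, they then give the pointwise bound for $U'$. If $Y\neq0$ we are done. Otherwise we repeat the argument with $m+1$.

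If this never stops, then $\chi U=G^\tau h$ for all large $\tau$, so that
\[
\|e^{-\tau t}\chi U\|_{L^2}\leq C\|e^{-\tau t}h\|_{L^2}\leq Ce^{-\tau t_1}.
\]
Letting $\tau\to\infty$ gives $U=0$ for $t<t_1$. As $t_1<t_0$ was arbitrary, this contradicts $u\not\equiv0$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $u_1$ and $u_2$ be solutions near $p$ for two possibly different media. If they agree on a set that is thick at $p$, then they have the same order and the same leading harmonic at $p$. In particular, a solution in $\{t<t_0\}$ that vanishes on such a set is zero.
\end{lemma}

\begin{proof}
Let $m$ be the smaller of the two orders, which we may assume to be finite. Let $Y_j\in\cY_m$ be the coefficient of $e^{\lambda_mt}$ in $U_j$. By lemma \ref{lem:order}, $Y_1-Y_2$ vanishes at all limit points of $\omega(x)$ as $x\to p$ within the thick set. These are the images of the limit directions under a fixed orthogonal map. By thickness, the homogeneous harmonic polynomial that extends $Y_1-Y_2$ vanishes on the hyperplane spanned by $\partial S_+$. It is even, so its normal derivative also vanishes there. Hence it is zero.
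\end{proof}

\subsection{Transfer of multipoles}

Let $\cM^m$ be the space of solutions $v$ in $\overline\Omega\setminus\{p\}$ with $V\in H_{-\lambda_m-1/2}$ at $p$. These are the fields of multipoles of order at most $m$ located at $p$. We indicate the medium by a subscript.

\begin{theorem}\label{thm:transfer}
Let $A$ be thick at $p$, let $A'\subseteq\partial\Omega\setminus(A\cup\{p\})$, and let $N_1=N_2$ on $A\times A'$. Then for each $v\in\cM_1^m$ there is $\tilde v\in\cM_2^m$ with $\tilde v=v$ on $A'$.
\end{theorem}

The proof rests on a duality. Let $\cJ^m$ be the space of germs of solutions at $p$, modulo those of order larger than $m$. It has finite dimension by lemma \ref{lem:order}. For $v\in\cM^m$, a germ $u$, and a cutoff $\chi$ supported where $u$ is defined, put
\[
[v,u]=\langle P((1-\chi)V),U\rangle=\int_\cC\chi'\,(U\partial_tV-V\partial_tU).
\]
This does not depend on $\chi$, because $PU=0$.

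\begin{lemma}\label{lem:duality}
The map $v\mapsto[v,\cdot\,]$ is an isomorphism from $\cM^m$ onto the dual of $\cJ^m$, and
\begin{equation}\label{eq:green}
v(y)=[v,N(\cdot,y)]\qquad\text{for }y\in\overline\Omega\setminus\{p\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(1-\chi)v=Nh$ with $h=P((1-\chi)V)$. Choosing $\chi=0$ near $y$ gives \eqref{eq:green}. If $u$ has order larger than $m$, then $U\in H_{\lambda_m+1/2}$ at $p$, and translating $\chi$ towards $-\infty$ shows that $[v,u]=0$. So the map is well defined and injective.

For surjectivity, let $u$ have order $l\leq m$ and leading harmonic $Y$. It suffices to find $v\in\cM^m$ with $[v,u]\neq0$. Put $\tau=-\lambda_l+\frac12\leq0$, and let $W_T$ be $W$ with its coefficients set to zero for $t>-T$. For large $T$, $P_0+W_T:\cX_\tau\to\cF_\tau$ is invertible, since $W_T$ has norm $O(e^{-T})$. Then
\[
V_0=e^{-\lambda_lt}\overline Y-(P_0+W_T)^{-1}W_T(e^{-\lambda_lt}\overline Y)
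\]
solves $PV_0=0$ in $\{t<-T\}$. With a cutoff $\chi$ supported there, let $v=\chi v_0-N(P(\chi V_0))$. Then $v\in\cM^m$, and $V-e^{-\lambda_lt}\overline Y\in H_\tau$ at $p$. Translating the cutoff in the definition of $[v,u]$ towards $-\infty$ gives $[v,u]=2\lambda_l\|Y\|^2\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:transfer}]
For a finite combination $g=\sum c_i\delta_{y_i}$ with $y_i\in A'$, let $N_jg=\sum c_iN_j(\cdot,y_i)$. The functions $N_1g$ and $N_2g$ agree on $A$, so they have the same order at $p$ by lemma \ref{lem:thick}. If this order exceeds $m$, then $\sum c_iv(y_i)=[v,N_1g]=0$. Hence
\[
N_2g\mapsto\sum c_iv(y_i)
\]
is a well-defined linear functional on a subspace of $\cJ_2^m$. Extend it to $\cJ_2^m$ and write it as $[\tilde v,\cdot\,]$ with $\tilde v\in\cM_2^m$. By \eqref{eq:green}, $\tilde v(y)=[\tilde v,N_2(\cdot,y)]=v(y)$ for all $y\in A'$.
\end{proof}

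\section{A mixed Neumann function}\label{sec:mixed}

\subsection{Construction from two points}

\begin{theorem}\label{thm:mixed}
Let $A$ and $A'$ lie in disjoint neighborhoods of $p$ and $p'$ and be thick at these points. Let $N_1=N_2$ on $A\times A'$. Then there is a continuous function $K$ on
\[
D=\{(x,y)\in\overline\Omega\times\overline\Omega:\ t(x)<t(y)\}
\]
with the following properties.
\begin{enumerate}[(a)]
\item $K$ is a solution for the first medium in $x$, and for the second medium in $y$.
\item $K(x,y)=N_1(x,y)$ if $y\in A'$, and $K(x,y)=N_2(x,y)$ if $x\in A$.
\item For rings $Z'$ and $Z$ at heights $t'<t$, the integral operator with kernel $K$ satisfies
\begin{equation}\label{eq:K}
\|K\|_{L^2(Z)\to L^2(Z')}\leq C(t-t')^{-2/3}.
\end{equation}
If $\eta_1=\eta_2$, then also
\begin{equation}\label{eq:KN}
\|K-N_1\|_{L^2(Z)\to L^2(Z')}\leq C .
\end{equation}
\end{enumerate}
\end{theorem}

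We will expand $N_1$ in multipoles and transfer each term. Choose $m_*\geq1$ so that lemma \ref{lem:resolvent}(a) holds for both media when $|\tau|\geq\tau_*:=\lambda_{m_*}-\frac12$. For $m\geq m_*$, $\lambda=\lambda_m$ and $Y\in\cY_m$, define
\[
U_Y=e^{\lambda t}Y-G_1^{\lambda+1/2}W_1(e^{\lambda t}Y),\qquad V_Y=e^{-\lambda t}Y-G_1^{-\lambda+1/2}W_1(e^{-\lambda t}Y).
\]
These analogues of the one-dimensional Jost solutions are annihilated by $P_1$. The function $u_Y$ is a solution in $\overline\Omega\setminus\{p'\}$. The function $v_Y$ lies in $\cM_1^m$ and has order at least $m$ at $p'$. Since $\frac13-\frac1{12}=\frac14$, estimate \eqref{eq:W} and lemma \ref{lem:restriction} give
\begin{equation}\label{eq:jost}
\|U_Y-e^{\lambda t}Y\|_{\cX_{\lambda+1/2}}+\|V_Y-e^{-\lambda t}Y\|_{\cX_{-\lambda+1/2}}\leq Cm^{1/4}\|Y\| .
\end{equation}
By lemma \ref{lem:embedding}(a) it follows that, for each fixed $t_0$,
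\begin{equation}\label{eq:growth}
\|u_Y\|_{L^2(\{t<t_0\})}\leq Ce^{\lambda t_0}\|Y\|,\qquad \|v_Y\|_{L^2(\{t>t_0\})}\leq Ce^{-\lambda t_0}\|Y\| .
\end{equation}

\begin{lemma}\label{lem:expansion}
There are finitely many $v_r\in\cM_1^{m_*-1}$, and solutions $u_r$ for the first medium in $\overline\Omega\setminus\{p'\}$, such that
\begin{equation}\label{eq:expansion}
N_1(x,y)=\sum_ru_r(x)v_r(y)+\sum_{m\geq m_*}\frac1{2\lambda_m}\sum_Yu_Y(x)v_Y(y),
\end{equation}
locally uniformly on $D$.
\end{lemma}

\begin{proof}
The series converges locally uniformly by \eqref{eq:growth}, the local estimates, and the bound $\dim\cY_m\leq Cm^{n-2}$.

Let $h\in L^2(\cC)$ have compact support, and put $F=G_1^{\lambda-1/2}h$ with $\lambda=\lambda_m$, $m\geq m_*$. By transposition, $\langle h-W_1F,e^{-\lambda t}Y\rangle=\langle h,V_Y\rangle$. Thus lemma \ref{lem:resolvent}(b), applied to $P_0F=h-W_1F$, shows that $F-\frac1{2\lambda}\sum_Y\langle h,V_Y\rangle U_Y$ lies in $H_{\lambda+1/2}$. As $P_1$ maps this function to $h$, we obtain
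\begin{equation}\label{eq:jump}
G_1^{\lambda-1/2}h-G_1^{\lambda+1/2}h=\frac1{2\lambda}\sum_Y\langle h,V_Y\rangle U_Y .
\end{equation}
If $h'$ and $h$ are compactly supported in $\{t<t_0\}$ and $\{t>t_1\}$, where $t_0<t_1$, then $|\langle G_1^\tau h,h'\rangle|\leq Ce^{-\tau(t_1-t_0)}\to0$ as $\tau\to\infty$. Summing \eqref{eq:jump} over $m$ therefore shows that the infinite series in \eqref{eq:expansion} is the kernel of $G_1^{\tau_*}$ on $D$.

Finally, $(N_1-G_1^{-\tau_*})h$ is annihilated by $P_1$, and lies in $H_{-\tau_*}$ at $p$ and in $H_0$ at $p'$. So it belongs to $\cM_1^{m_*-1}$, which has finite dimension by lemma \ref{lem:duality}. In the same way, the transposed operator $N_1-G_1^{\tau_*}$ has its range in the corresponding space of multipoles at $p'$. Its kernel is thus a finite sum $\sum_ru_r(x)v_r(y)$ of the stated kind.
\end{proof}

Let $\tilde v_r\in\cM_2^{m_*-1}$ and $\tilde v_Y\in\cM_2^m$ be given by theorem \ref{thm:transfer}. That theorem provides no bounds. The next lemma obtains them from the fact that the zero of $v_Y$ at $p'$ matches its pole at $p$.

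\begin{lemma}\label{lem:key}
The function $\tilde v_Y$ depends linearly on $Y\in\cY_m$, and
\[
\|\tilde V_Y-V_Y\|_{\cX_{-\lambda_m-1/2}}\leq
\begin{cases}
Cm^{1/4}\|Y\|&\text{in general},\\
Cm^{-11/24}\|Y\|&\text{if }\eta_1=\eta_2 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\tau=-\lambda_m-\frac12$. Both $V_Y$ and $\tilde V_Y$ lie in $H_\tau$ at $p$. Since $v_Y$ and $\tilde v_Y$ agree on $A'$, lemma \ref{lem:thick} shows that they have the same order and leading harmonic at $p'$. This order is at least $m$, so $\tilde V_Y-V_Y$ lies in $H_\tau$ at $p'$ as well. Hence $\tilde V_Y-V_Y\in H_\tau$, and lemma \ref{lem:resolvent}(a) gives
\[
\tilde V_Y-V_Y=G_2^{\tau}(W_1-W_2)V_Y .
\]
By \eqref{eq:jost} and lemmas \ref{lem:restriction} and \ref{lem:embedding},
\[
\|e^{-\tau t-|t|}V_Y\|_{L^2(\cC)}\leq C\|Y\|,\qquad \|e^{-\tau t-|t|}V_Y\|_{L^2(\partial\cC)}\leq Cm^{1/3}\|Y\| .
\]
Now apply \eqref{eq:W} to $W_1-W_2$. If $\eta_1=\eta_2$, the boundary term is absent.
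\end{proof}

\begin{proof}[Proof of theorem \ref{thm:mixed}]
Define
\[
K(x,y)=\sum_ru_r(x)\tilde v_r(y)+\sum_{m\geq m_*}\frac1{2\lambda_m}\sum_Yu_Y(x)\tilde v_Y(y).
\]
By lemmas \ref{lem:key} and \ref{lem:embedding}(a), $\tilde v_Y$ also satisfies \eqref{eq:growth}. So the series converges locally uniformly on $D$, which proves continuity and (a).

For $y\in A'$ the series coincides with \eqref{eq:expansion}, so $K(x,y)=N_1(x,y)$. For $x\in A$, the function $K(x,\cdot)-N_2(x,\cdot)$ is then a solution for the second medium in $\{t>t(x)\}$ that vanishes on $A'$ near $p'$. It is zero by lemma \ref{lem:thick}. This proves (b).

For (c), let $\|Y\|=1$. Combining \eqref{eq:jost} with lemmas \ref{lem:restriction}, \ref{lem:embedding}(c) and \ref{lem:key} gives
\[
\|u_Y\|_{L^2(Z')}\leq Cm^{1/3}e^{\lambda_mt'},\qquad \|\tilde v_Y\|_{L^2(Z)}\leq Cm^{1/3}e^{-\lambda_mt}.
\]
The operator with kernel $\sum_Yu_Y(x)\tilde v_Y(y)$ is the composition of the linear map $Y\mapsto u_Y|_{Z'}$ with the transpose of $Y\mapsto\tilde v_Y|_Z$. Its norm is therefore at most the product of these two bounds. Thus
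\[
\|K\|_{L^2(Z)\to L^2(Z')}\leq C+C\sum_m m^{-1/3}e^{-\lambda_m(t-t')}\leq C(t-t')^{-2/3}.
\]
If $\eta_1=\eta_2$, then $\|\tilde v_Y-v_Y\|_{L^2(Z)}\leq Cm^{-11/24}e^{-\lambda_mt}$. The $m$-th term of $K-N_1$ then has norm at most $Cm^{-1+1/3-11/24}=Cm^{-9/8}$, which is summable.
\end{proof}

\subsection{Gluing}

We now assume the hypotheses of theorem \ref{thm:points}. After shrinking the sets $E_i$, we may suppose that they lie in disjoint neighborhoods of the points $p_i$. For $i\neq j$, let $t^{ij}$, $D^{ij}$ and $K^{ij}$ be the objects above for $(p,p')=(p_i,p_j)$ and $(A,A')=(E_i,E_j)$.

\begin{lemma}\label{lem:gluing}
Any two of the functions $K^{ij}$ agree where both are defined.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $x,y\in\Omega$. Fix $y$, and consider the set of all $x\in\Omega$ with $(x,y)\in D^{ij}\cap D^{ir}$. An inversion centered at $p_i$ maps this set to a half-space from which two closed balls with centers on the boundary have been removed. Such a set is connected, as one can always move away from the boundary in the normal direction. The function $K^{ij}(\cdot,y)-K^{ir}(\cdot,y)$ is a solution there and near $p_i$, and it vanishes on $E_i$ near $p_i$ by theorem \ref{thm:mixed}(b). Lemma \ref{lem:thick} and unique continuation give $K^{ij}=K^{ir}$ on $D^{ij}\cap D^{ir}$. The same argument in the variable $y$ gives $K^{ir}=K^{lr}$ on $D^{ir}\cap D^{lr}$.

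For the general case put $a_i=|x-p_i|/|y-p_i|$, so that $(x,y)\in D^{ij}$ means $a_i<a_j$. Let $(x,y)\in D^{ij}\cap D^{lr}$, and assume without loss of generality that $a_i\leq a_l$. Then $a_i<a_r$, and hence $K^{ij}(x,y)=K^{ir}(x,y)=K^{lr}(x,y)$.
\end{proof}

We write $K$ for the resulting function on the union of all $D^{ij}$. For $y\in\Omega$, it is defined for all $x\in\overline\Omega$ outside the set
\[
Z(y)=\{x\in\overline\Omega:\ t^{ij}(x)=t^{ij}(y)\text{ for all }i\neq j\}.
\]

\section{Uniqueness from point electrodes}\label{sec:points}

It remains to identify the singularity of $K(\cdot,y)$ on $Z(y)$. We do this separately in the two cases of theorem \ref{thm:points}. Note that, after an inversion centered at $p_j$, the function $t^{ij}$ is the logarithm of the distance to the image of $p_i$, up to an additive constant.

\begin{lemma}\label{lem:casea}
In case (a), $K=N_1$.
\end{lemma}

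\begin{proof}
After an inversion centered at $p_3$, the set $Z(y)$ consists of the points of the closed half-space obtained by rotating $y$ about the line through the images of $p_1$ and $p_2$. This line lies in the boundary. Fix $y_0\in\Omega$ and let $Z=Z(y_0)$. The nearby sets $Z'=Z(y)$ form a smooth fibration of a neighborhood of $Z$ with a two-dimensional base. In each of the six systems of cylindrical coordinates they are rings, with $|t|$ bounded and $|\kappa|$ away from $1$. If $Z'\neq Z$, then $Z'$ has smaller height than $Z$ in one of these systems.

For $\varphi\in C(Z)$ let
\[
w(x)=\int_Z\bigl(K(x,y)-N_1(x,y)\bigr)\varphi(y)\,ds(y).
\]
This is a solution for the first medium in $\overline\Omega\setminus Z$. By \eqref{eq:KN}, $\|w\|_{L^2(Z')}\leq C$ for all nearby $Z'\neq Z$. With $d=\operatorname{dist}(\cdot,Z)$ it follows that $\int_{d<r}(1+|w|^2)\,dx\leq Cr^2$.

Let $\zeta_\epsilon$ equal $0$ for $d<\epsilon^2$, $1$ for $d>\epsilon$, and $\log(d/\epsilon^2)/\log(1/\epsilon)$ in between. Summation over dyadic values of $d$ gives
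\[
\int_\Omega|\nabla\zeta_\epsilon|^2(1+|w|^2)\,dx\leq\frac C{\log(1/\epsilon)} .
\]
Testing the equation with $\zeta_\epsilon^2\overline w$, and absorbing the boundary term by the trace inequality, we get
\[
\|\nabla(\zeta_\epsilon w)\|_{L^2}^2\leq C\|w\nabla\zeta_\epsilon\|_{L^2}^2+C\|w\|_{L^2}^2 .
\]
Hence $w\in H^1(\Omega)$. Since $\zeta_\epsilon\phi\to\phi$ in $H^1(\Omega)$ for all $\phi\in C^\infty(\overline\Omega)$, $w$ is a solution in all of $\overline\Omega$. As $k$ is not a resonance, $w=0$. The claim follows by continuity, because $\varphi$ and $y_0$ were arbitrary.
\end{proof}

\begin{lemma}\label{lem:caseb}
In case (b), $K=\beta N_1$ with a constant $\beta\neq0$.
\end{lemma}

\begin{proof}
After an inversion centered at $p_{n+1}$, the images of $p_1,\dots,p_n$ affinely span the boundary of the half-space. The distances to these points determine a point of the closed half-space, and they are local coordinates in its interior. Fix $y\in\Omega$. It follows that $Z(y)=\{y\}$. Moreover, for $x$ at a small distance $r$ from $y$, there is a pair $(i,j)$ with $t^{ij}(y)-t^{ij}(x)\geq cr$.

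Let $B'$ and $B$ be the balls about $x$ and $y$ of radius $c'r$, with $c'$ small. Each of them is sliced by rings with a fixed axis $e$, whose parameters $(t,\kappa)$ range over a square of side $Cr$. Integrating \eqref{eq:K} over these parameters and using the Cauchy--Schwarz inequality gives $\|K\|_{L^2(B)\to L^2(B')}\leq Cr^{2-2/3}$. The interior estimate, applied first in $x$ and then in $y$, yields
\[
|K(x,y)|\leq C|x-y|^{4/3-n}.
\]
So $K(\cdot,y)$ is integrable, and the distribution $-(\Delta+k^2q_1)K(\cdot,y)$ is supported at $y$. It annihilates every test function $\phi$ with $\phi(y)=0$. Indeed, cutting $\phi$ off at distance $\epsilon$ from $y$ bounds its value by $C\epsilon^{1/3}$. Thus the distribution equals $\beta(y)\delta_y$ for some number $\beta(y)$. Then $K(\cdot,y)-\beta(y)N_1(\cdot,y)$ is a solution in all of $\overline\Omega$, and therefore
\[
K(x,y)=\beta(y)N_1(x,y)\qquad\text{for }y\in\Omega,\ x\neq y .
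\]

Let $u$ be a solution for the first medium near a point of $\Omega$. Multiplying by a cutoff function, we can write $u=N_1h$ on a smaller neighborhood, with $h$ bounded and supported outside it. There, $\beta u=\int K(x,\cdot)h(x)\,dx$ is a solution for the second medium.

On a small ball, the solutions with Dirichlet data $1,x_1,\dots,x_n$ are $C^1$-close to these functions. The first of them has no zeros, so $\beta\in W^{2,s}_{\rm loc}$ for all $s<\infty$. Comparing the equations for $u$ and $\beta u$ gives
\[
2\nabla\beta\cdot\nabla u+\bigl(\Delta\beta+k^2(q_2-q_1)\beta\bigr)u=0\quad\text{a.e.}
\]
For the $n+1$ solutions just chosen, the vectors $(u,\nabla u)$ span $\mathbb C^{n+1}$ at each point of the ball. Hence $\nabla\beta=0$, and $\beta$ is constant in $\Omega$. It is not zero, since $K(x,\cdot)=N_2(x,\cdot)\not\equiv0$ for $x\in E_1$ by theorem \ref{thm:mixed}(b) and unique continuation.
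\end{proof}

\begin{proof}[Proof of theorem \ref{thm:points}]
Write $t=t^{12}$. By lemmas \ref{lem:casea} and \ref{lem:caseb}, $N_1(x,\cdot)$ is a solution for both media in $\{t>t(x)\}$, for each $x\in\Omega$. Subtracting the two weak formulations gives
\[
(q_1-q_2)N_1(x,\cdot)=0\quad\text{and}\quad(\eta_1-\eta_2)N_1(x,\cdot)=0
\]
almost everywhere on the interior and the boundary part of $\{t>t(x)\}$, respectively. We apply this to a countable dense set of points $x$. If the media were different, there would be a point $y\in\overline\Omega\setminus\{p_1,p_2\}$ with $N_1(\cdot,y)=0$ on $\{t<t(y)\}$. By unique continuation $N_1(\cdot,y)$ would vanish identically, which contradicts its singularity at $y$.
\end{proof}

\section{Sets of positive capacity}\label{sec:capacity}

\subsection{Proof of theorem \ref{thm:capacity} and corollary \ref{cor:conductivity}}

Thick points are abundant in every set that is not essentially of codimension one in $\partial\Omega$. The first part of the next proof is the classical argument for contingents \cite[Ch.~IX]{Saks}.

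\begin{theorem}\label{thm:hausdorff}
Let $F\subseteq\partial\Omega$ be a set whose $(n-2)$-dimensional Hausdorff measure is not $\sigma$-finite. If $N_1(x,y)=N_2(x,y)$ for all distinct $x,y\in F$, then the two media are equal.
\end{theorem}

\begin{proof}
Use a stereographic projection to regard $F$, minus at most one point, as a subset of $\R^{n-1}$. For a unit vector $e$ and an integer $j\geq1$, let $F_{e,j}$ be the set of all $p\in F$ such that
\[
\left|\frac{x-p}{|x-p|}-e\right|\geq\frac1j\qquad\text{whenever }x\in F,\ 0<|x-p|<\frac1j .
\]
In a subset of $F_{e,j}$ of diameter less than $1/j$, all secant directions stay away from both $e$ and $-e$. The projection along $e$ is therefore bi-Lipschitz on it, so it has finite $(n-2)$-dimensional measure. Let $e$ run through a countable dense set of directions. Then the sets $F_{e,j}$ cover all points of $F$ at which some tangent direction is not a limit direction.

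Consequently, the set of points at which $F$ is thick is not of $\sigma$-finite $(n-2)$-dimensional measure. In particular it does not lie in a hyperplane section of $\partial\Omega$. Choose $n+1$ affinely independent points in it, and apply theorem \ref{thm:points}(b) to the intersections of $F$ with disjoint neighborhoods of these points.
\end{proof}

We use three facts from potential theory \cite[Chs.~2 and 5]{AH}. A compact set $E$ has positive capacity if and only if it carries a probability measure of finite Newtonian energy, and for $E\subseteq\partial\Omega$ such a measure lies in $H^{-1/2}(\partial\Omega)$. If $E$ has capacity zero, then the functions vanishing near $E$ are dense in $H^1(\R^n)$. Compact sets of $\sigma$-finite $(n-2)$-dimensional Hausdorff measure have capacity zero.

\begin{proof}[Proof of theorem \ref{thm:capacity}]
The first two facts show that (i) and (ii) are equivalent. Clearly (iii) implies (ii).

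Assume (i), and let $\Lambda_E(q_1,\eta_1)=\Lambda_E(q_2,\eta_2)$. Let $\mu$ be a probability measure of finite energy on $E$, with support $F$. For distinct $x,y\in F$, let $g$ and $g'$ be the normalized restrictions of $\mu$ to small balls about $x$ and $y$. They lie in $H_E^{-1/2}$, so
\[
\iint(N_1-N_2)\,dg\,dg'=0 .
\]
Shrinking the balls gives $N_1(x,y)=N_2(x,y)$. Since $F$ has positive capacity, theorem \ref{thm:hausdorff} applies and proves (iii).
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:conductivity}]
If $E$ has capacity zero, there are no data. Let $E$ have positive capacity, and let $\Lambda_E(\sigma_1)=\Lambda_E(\sigma_2)$. As above, the Neumann functions of the two conductivities agree at all pairs of distinct points of the support $F$ of a measure of finite energy on $E$.

The substitution $u\mapsto\sqrt{\sigma_j}\,u$ turns the conductivity problem into a Schr\"odinger problem with potential $\Delta\sqrt{\sigma_j}/\sqrt{\sigma_j}$ and Robin coefficient $-\partial_\nu\sqrt{\sigma_j}/\sqrt{\sigma_j}$. Both are bounded and compactly supported. A Kelvin transform then produces a pair of bounded coefficients on $\Omega$. This pair is a medium, because its quadratic form is positive definite. Up to the fixed factors of the Kelvin transform, its Neumann function $N_j$ is $\sqrt{\sigma_j(x)\sigma_j(y)}$ times the Neumann function of $\sigma_j$.

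The set $F$ has no isolated points. Letting $x\to y$ within $F$ and using the asymptotics in subsection \ref{subsec:facts}, we find that $\sigma_1=\sigma_2$ on $F$. So $N_1=N_2$ on the image of $F\times F$ off the diagonal, and the two potentials agree by theorem \ref{thm:hausdorff}. Thus $\sqrt{\sigma_1}-\sqrt{\sigma_2}$ solves a Schr\"odinger equation with bounded potential and has bounded support. It vanishes by unique continuation.
\end{proof}

\subsection{Remarks on sharpness}\label{subsec:remarks}

The dimension $n-2$ is critical also for point electrodes. If $F$ is an equator of $\partial\Omega$, then a medium and its mirror image have the same Neumann function on $F\times F$. The same example shows that, for $n=3$, two limit directions at each point do not suffice in theorem \ref{thm:points}(a).

Theorem \ref{thm:points}(a) fails for $M=2$, even when $E_1$ and $E_2$ are open. The following example is of the type found by Daud\'e, Kamran and Nicoleau \cite{DKN}. Take $\eta_1=\eta_2=\lambda_0$ and a nonzero function $0\leq a\in C_c^\infty(\R)$, and let $k^2\varrho^2q_j=-a(t-j)$ for $j=1,2$. Then $P_j=P_0+a(t-j)$ is coercive, and the variables separate. Let $t'$ and $t$ lie below and above the supports of both potentials. The $\cY_l$-component of the Green function of $P_j$ at $(t',t)$ is $e^{\lambda_l(t'-t)}$ divided by the Wronskian of the two solutions that equal $e^{\pm\lambda_lt}$ near $\mp\infty$. This Wronskian does not change when $a$ is translated. So $N_1(x,y)=N_2(x,y)$ for all $x$ near $p$ and $y$ near $p'$, although $q_1\neq q_2$.

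The shape of $\Omega$ enters through lemma \ref{lem:resolvent}, which uses that the domain becomes an exact cylinder for every pair of boundary points. Whether theorem \ref{thm:capacity} holds in all smooth domains is a question that our method leaves open.

\begin{thebibliography}{CFKU26}

\bibitem[AH96]{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function spaces and potential theory}. Springer, 1996.

\bibitem[BGT07]{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov. Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds. \emph{Duke Math. J.}, 138(3):445--486, 2007.

\bibitem[CFKU26]{CFKU} C.~I. C\^arstea, A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann. The anisotropic Calder\'on problem and its linearizations from local boundary measurements. arXiv:2612.32591.

\bibitem[DKN19]{DKN} T.~Daud\'e, N.~Kamran, and F.~Nicoleau. Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets. \emph{Ann. Inst. Fourier}, 69(1):119--170, 2019.

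\bibitem[FK26]{FK} A.~Feizmohammadi and K.~Krupchyk. Complex geometric optics and the local Calder\'on problem. arXiv:2612.48908.

\bibitem[Har26]{Har} B.~Harrach. The planar Calder\'on problem with local boundary measurements. arXiv:2612.41631.

\bibitem[H\"or94]{Hor} L.~H\"ormander. \emph{The analysis of linear partial differential operators III}. Springer, 1994.

\bibitem[HPS19]{HPS} B.~Harrach, V.~Pohjola, and M.~Salo. Monotonicity and local uniqueness for the Helmholtz equation. \emph{Anal. PDE}, 12(7):1741--1771, 2019.

\bibitem[HT13]{HT} B.~Haberman and D.~Tataru. Uniqueness in Calder\'on's problem with Lipschitz conductivities. \emph{Duke Math. J.}, 162(3):497--516, 2013.

\bibitem[HU17]{HU} B.~Harrach and M.~Ullrich. Local uniqueness for an inverse boundary value problem with partial data. \emph{Proc. Amer. Math. Soc.}, 145(3):1087--1095, 2017.

\bibitem[HyPS12]{HyPS} N.~Hyv\"onen, P.~Piiroinen, and O.~Seiskari. Point measurements for a Neumann-to-Dirichlet map and the Calder\'on problem in the plane. \emph{SIAM J. Math. Anal.}, 44(5):3526--3536, 2012.

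\bibitem[Isa07]{Isa} V.~Isakov. On uniqueness in the inverse conductivity problem with local data. \emph{Inverse Probl. Imaging}, 1(1):95--105, 2007.

\bibitem[JK85]{JK} D.~Jerison and C.~E. Kenig. Unique continuation and absence of positive eigenvalues for Schr\"odinger operators. \emph{Ann. of Math.}, 121(3):463--494, 1985.

\bibitem[KS14]{KS} C.~Kenig and M.~Salo. Recent progress in the Calder\'on problem with partial data. \emph{Contemp. Math.}, 615:193--222, 2014.

\bibitem[KSU07]{KSU} C.~E. Kenig, J.~Sj\"ostrand, and G.~Uhlmann. The Calder\'on problem with partial data. \emph{Ann. of Math.}, 165(2):567--591, 2007.

\bibitem[Ope26]{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, September 2026.

\bibitem[Sak37]{Saks} S.~Saks. \emph{Theory of the integral}. Second edition, Monografie Matematyczne 7, 1937.

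\bibitem[SU87]{SU} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125(1):153--169, 1987.

\end{thebibliography}

\end{document}
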